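\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\newcommand{\C}{\mathbb C}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\sF}{\mathscr F}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\dif}{\mathrm d}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\rd}[1]{\lfloor #1 \rfloor}

\begin{document}

\title[A short proof of a theorem of Graf and Kov\'acs]{A short proof of the theorem of Graf and Kov\'acs \\ on the Lipman-Zariski conjecture}
\author{Claude}
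\date{Autonomous unpublished manuscript}

\begin{abstract}
Graf and Kov\'acs showed that a normal complex variety with locally free tangent sheaf is smooth if its $1$-forms extend to a log resolution with logarithmic poles. We give a short proof. The residue theorem, applied on a single surface, shows that the forms dual to a basis of vector fields have no poles. An ordinary differential equation along a single arc then carries any given point to a smooth one. Functorial resolutions, Bertini theorems and higher cohomology are not used.

The first step also shortens the proof of their optimal extension theorem for $1$-forms on log canonical pairs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main results}

The following problem goes back to \cite{Lip65}.

\begin{conj}[Lipman-Zariski] \label{conj:LZ}
A complex variety $X$ is smooth as soon as its tangent sheaf $\sT_X = (\Omega_X^1)^*$ is locally free.
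\end{conj}

This is true in the graded case \cite{Hoc77}, when the singular locus has codimension at least three \cite{SvS85, Fle88}, for local complete intersections \cite{Kal11}, and for klt spaces \cite[Thm.~6.1]{GKKP11}. A two-dimensional counterexample to the general statement has recently been announced \cite{OAI26}. The purpose of this note is to give an elementary proof of the following positive result of Graf and Kov\'acs.

\begin{thm}[Smoothness from logarithmic extension, {\cite[Thm.~1.2]{GK14}}] \label{thm:main}
Let $\pi\colon \wt X \to X$ be a log resolution of a normal complex variety. Suppose that there is an snc divisor $\wt D \subset \wt X$ for which
\[ \pi_* \Omega_{\wt X}^1(\log \wt D) \]
is reflexive. If $\sT_X$ is locally free, then $X$ is smooth.
\end{thm}

Log canonical pairs satisfy the reflexivity hypothesis by a theorem of Greb, Kebekus, Kov\'acs and Peternell, recalled as Fact~\ref{fct:GKKP} below. This gives the best known application.

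\begin{cor}[The log canonical case, {\cite[Cor.~1.3]{GK14}, \cite{Dru14}}] \label{cor:lc}
If $(X, D)$ is a complex log canonical pair and $\sT_X$ is locally free, then $X$ is smooth.
\end{cor}

\subsection{Further results}

Graf and Kov\'acs also sharpen Fact~\ref{fct:GKKP} as follows. We recover this in Section~\ref{sec:ext}, taking that fact as the starting point just as they do. It plays no role in the proof of Theorem~\ref{thm:main}.

\begin{thm}[Optimal extension of $1$-forms, {\cite[Thm.~1.4]{GK14}}] \label{thm:ext}
Let $\pi\colon \wt X \to X$ be a log resolution of a complex log canonical pair $(X, D)$. Let $\wt D$ be a reduced divisor supported in $\pi^{-1}(\rd D)$ which contains every exceptional prime divisor lying in $\pi^{-1}(\rd D)$. Then $\pi_* \Omega_{\wt X}^1(\log \wt D)$ is reflexive.
\end{thm}

\subsection{Overview of proofs}

Theorem~\ref{thm:main} follows from two independent statements. Theorem~\ref{thm:poles} says that a logarithmic $1$-form with only exceptional poles is regular. If its residue were nonzero at a point, we could pass a surface through that point on which all the poles get contracted. On such a surface, the residue theorem forces the residues to vanish.

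So the $1$-forms dual to a local basis of $\sT_X$ are regular on $\wt X$. It follows that an arc lifted to $\wt X$, with only its centre over $X_\sing$, is a trajectory of a time-dependent holomorphic vector field on $X$. The flow identifies the germs of $X$ along the arc, and hence all of them are smooth. This is Theorem~\ref{thm:arc}.

Apart from the generalities in Section~\ref{sec:notation}, the proof uses Krull's principal ideal theorem, log resolution of surfaces, the residue theorem on a compact Riemann surface, negative definiteness for contracted curves, and the basic theory of holomorphic differential equations.

\subsection{Relation to earlier work}

The plan of first removing the poles and then exploiting the dual basis is that of \cite{GK14}, and Theorem~\ref{thm:poles} is \cite[Thm.~3.1]{GK14}. Its two-dimensional case, Lemma~\ref{lem:wahl}, is due to Wahl \cite[Lemma~1.3]{Wah85}. Our proof of that lemma is the usual one, with the residue theorem in place of Chern classes.

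What changes is the passage to higher dimensions. Graf and Kov\'acs treat divisors contracted to a point by general hyperplane sections of $\wt X$. For the other divisors they follow \cite[Sec.~7.D]{GKK10} and run a double induction, which involves general hyperplane sections of $X$, a twisted conormal sequence and a negativity lemma in arbitrary dimension. J\"order \cite{Jor14} uses a similar reduction for closed forms. We follow a residue instead of a pole order. A nonzero residue survives on any surface through the chosen point that is not contained in the polar divisor, so our surface need not be general, normal or transverse to anything. We also need no separate step for the non-exceptional components of $\wt D$, as in \cite[Thm.~2.1]{GK14}.

The use of the dual basis comes from van Straten and Steenbrink \cite[(1.6)]{SvS85}. In the versions of their argument in \cite{GKKP11, GK14, SKS20}, one passes to a functorial resolution and lifts the vector fields to it. Theorem~\ref{thm:arc} makes this unnecessary, because the vector fields stay on $X$. It is a time-dependent form of the classical principle that vector fields preserve the singular locus, for which see \cite{Kau65}, \cite[Thm.~5]{Sei67} and the proof by flows in \cite[Sec.~2]{BG20}. For forms that extend without poles, \cite[Sec.~1]{SKS20} also reports a different smoothness proof by Kersken, which we have not compared with ours.

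Other proofs in the log canonical case were given by Druel \cite{Dru14} and Heuver \cite{Heu15}. For surfaces, the combination of vanishing residues and lifted vector fields has recently been used again by Corr\^ea \cite{Cor26}.

\subsection{Notation and conventions} \label{sec:notation}

Varieties, including curves and surfaces, are irreducible, reduced and defined over $\C$. Subvarieties are closed. The smooth and singular loci of $X$ are written $X_\reg$ and $X_\sing$, and $\Delta \subset \C$ is an open disc around $0$.

A \emph{resolution} is a proper birational morphism $\pi\colon \wt X \to X$ with $\wt X$ smooth. A divisor on $\wt X$ is \emph{exceptional} if its image has codimension at least two. If $X$ is normal, then $\pi$ is an isomorphism over the complement of a closed set of codimension at least two. For log resolutions and log canonical pairs see \cite{KM98}. We abbreviate ``simple normal crossing'' to \emph{snc}.

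A \emph{logarithmic $1$-form} on a smooth variety $Y$ is a global section $\sigma$ of $\Omega_Y^1(\log B)$, for some snc divisor $B = \sum B_i$. Its \emph{residues} are the regular functions on the $B_i$ given by the exact sequence \cite[2.3(a)]{EV92}
\[ 0 \to \Omega_Y^1 \to \Omega_Y^1(\log B) \to \textstyle\bigoplus_i \sO_{B_i} \to 0. \]
The \emph{polar divisor} $P$ of $\sigma$ is the sum of those $B_i$ on which the residue is not identically zero, and $\sigma$ is a section of $\Omega_Y^1(\log P)$. If $g\colon S \to Y$ is a morphism of smooth varieties and the set $g^{-1}(P)$ is an snc divisor, then $g^* \sigma$ is logarithmic with poles in $g^{-1}(P)$.

A torsion-free coherent sheaf on a normal variety is reflexive if and only if its local sections extend across closed subsets of codimension at least two \cite[Prop.~1.6]{Har80}.

\section{Removing exceptional poles}

This section is devoted to the following statement.

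\begin{thm}[Removing exceptional poles] \label{thm:poles}
Let $\pi\colon \wt X \to X$ be a resolution of a normal variety, and let $\sigma$ be a logarithmic $1$-form on $\wt X$ whose polar divisor is exceptional. Then $\sigma$ is regular.
\end{thm}

\subsection{Two lemmas on surfaces}

The surfaces called $T$ below need not be normal.

\begin{lem}[Wahl] \label{lem:wahl}
Let $h\colon S \to T$ be a resolution of a surface, and let $\alpha$ be a logarithmic $1$-form on $S$ whose polar curves are all contracted by $h$. Then $\alpha$ is regular.
\end{lem}

\begin{proof}
Let $C_1, \dots, C_k$ be the polar curves. They are smooth and complete, so the residue of $\alpha$ along $C_i$ is a constant $r_i$. Fix $j$, and choose a rational function $u$ on $S$ that vanishes to order one along $C_j$. Write $\divi(u) = C_j - A$, so that $C_j \not\subset \supp A$, and put
\[ \beta = \alpha - r_j \, \dif\log u. \]
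Near a point $q \in C_j$, let $y_i$ be a local equation of $C_i$ (a unit if $q \notin C_i$). Then $w = y_j / u$ is a local equation of $A$. The form $\alpha - \sum r_i \, \dif\log y_i$ has zero residues and is therefore regular at $q$. Hence
\[ \beta = \sum_{i \ne j} r_i \, \dif\log y_i + r_j \, \dif\log w + (\text{a form regular at $q$}). \]
Thus $\beta$ restricts to a rational $1$-form on $C_j$, whose residue at $q$ equals
\[ \sum_{i \ne j} r_i \ord_q(y_i|_{C_j}) + r_j \ord_q(w|_{C_j}). \]
Sum over $q$. As $A$ is linearly equivalent to $C_j$, the residue theorem gives
\[ 0 = \sum_{i \ne j} r_i \, (C_i \cdot C_j) + r_j \, (A \cdot C_j) = \sum_i r_i \, (C_i \cdot C_j). \]
This holds for all $j$. The exceptional curves of a resolution of a normal surface have negative definite intersection matrix \cite{Mum61}, \cite[Lemma~3.40]{KM98}. Applying this to the map from $S$ to the normalization of $T$, we see that $(C_i \cdot C_j)$ is invertible. So all the $r_i$ are zero.
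\end{proof}

\begin{lem}[A surface through a curve] \label{lem:surface}
Let $X$ be an affine variety of dimension $n \ge 2$, let $Z \subset X$ be closed of codimension at least two, and let $\Gamma \subset X$ be a curve not contained in $Z$. Then $\Gamma$ lies on a surface $T \subset X$ such that $T \cap Z$ is finite.
\end{lem}

\begin{proof}
If $n = 2$, take $T = X$. Let $n \ge 3$. No positive-dimensional component of $Z$ lies in $\Gamma$. By prime avoidance, there is a nonzero regular function $f$ on $X$ that vanishes on $\Gamma$ but does not vanish identically on any of these components. Let $X'$ be a component of $\{ f = 0 \}$ containing $\Gamma$. Then $\dim X' = n - 1$ and $\dim (X' \cap Z) \le n - 3$. Replace $(X, Z)$ by $(X', X' \cap Z)$ and repeat.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poles}}

Suppose that the polar divisor $P$ of $\sigma$ is not zero. Pick a smooth point $p$ of $P$ at which the residue does not vanish. Near $p$ we have
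\[ \sigma = \rho \, \dif\log y + (\text{a regular form}), \]
where $y$ is a local equation of $P$ and $\rho$ is a regular function with $\rho(p) \ne 0$.

Replace $X$ by an affine neighbourhood of $\pi(p)$. Let $Z \subset X$ be a closed set of codimension at least two such that $\pi$ is an isomorphism over $X \setminus Z$. Since $P$ is exceptional, $\pi(P) \subset Z$. Choose a curve $\wt\Gamma \subset \wt X$ through $p$ that is not contained in $\pi^{-1}(Z)$. Lemma~\ref{lem:surface} provides a surface $T \supset \pi(\wt\Gamma)$ with $T \cap Z$ finite. Its strict transform $\wt T$, the closure of $\pi^{-1}(T \setminus Z)$, is not contained in $P$. It contains a dense subset of $\wt\Gamma$, and hence it contains $p$.

Let $g\colon S \to \wt T$ be a resolution such that $g^{-1}(P)$ is an snc divisor. The resolution $\pi \circ g\colon S \to T$ maps this divisor into the finite set $T \cap Z$. By Lemma~\ref{lem:wahl}, the form $g^* \sigma$ is regular.

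Now take a point $s \in g^{-1}(p)$. The function $g^* y$ vanishes at $s$, but not identically. So it vanishes to some order $m > 0$ along a curve $C$ through $s$. Near $s$, the residue of $g^* \sigma$ along $C$ is $m \cdot (g^* \rho)|_C$. Its value at $s$ is $m \rho(p) \ne 0$, a contradiction. \qed

\section{Flowing along an arc}

In this section we show that smoothness can be tested on one arc.

\begin{thm}[Arc criterion for smoothness] \label{thm:arc}
Let $X$ be a variety, and let $\xi_1, \dots, \xi_n \in H^0(X, \sT_X)$ be vector fields that form a basis of $\sT_X$ over $X_\reg$. Let $\omega_1, \dots, \omega_n$ be the dual $1$-forms on $X_\reg$. Suppose that $\gamma\colon \Delta \to X$ is a holomorphic map with $\gamma(\Delta \setminus \{0\}) \subset X_\reg$, and that every $\gamma^* \omega_i$ extends holomorphically to $\Delta$. Then $X$ is smooth at $x = \gamma(0)$.
\end{thm}

\begin{proof}
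After shrinking $X$ and $\Delta$, we may assume that $X \subset \C^N$ is affine. Let $f$ be a column vector of generators of its ideal. Lift each $\xi_i$ to a polynomial vector field $v_i$ on $\C^N$. Since $v_i$ preserves the ideal of $X$, there is a square matrix $M_i$ of polynomials with $v_i(f) = M_i f$.

Write $\gamma^* \omega_i = a_i(t) \, \dif t$ with $a_i$ holomorphic on $\Delta$, and consider the differential equation
\begin{equation} \label{eqn:ode}
z'(t) = \sum_i a_i(t) \, v_i\big(z(t)\big)
\end{equation}
in $\C^N$. The arc $\gamma$ is a solution. Indeed, for $t \ne 0$ the equation is just the expansion of $\gamma'(t)$ in the basis $\xi_i(\gamma(t))$, and for $t = 0$ it follows by continuity.

Let $t \mapsto \Phi_t(w)$ be the solution of \eqref{eqn:ode} with $\Phi_0(w) = w$. It is defined and holomorphic in $(t, w)$ for $t$ in a small disc and $w$ near $x$. By uniqueness, $\Phi_t(x) = \gamma(t)$. Since $\Phi_0$ is the identity, $\Phi_t$ is biholomorphic near $x$ for small $t$.

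For fixed $w$, the vector $F(t) = f(\Phi_t(w))$ satisfies the homogeneous linear equation
\[ F'(t) = \Big( \sum_i a_i(t) \, M_i\big(\Phi_t(w)\big) \Big) F(t). \]
So $F$ vanishes either identically or nowhere. In other words, $w \in X$ if and only if $\Phi_t(w) \in X$. Thus $\Phi_t$ induces an isomorphism of analytic germs
\[ (X, x) \cong \big(X, \gamma(t)\big). \]
For small $t \ne 0$, the right-hand side is smooth.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Fix $x \in X$. Shrinking $X$ around $x$, we may assume that $\sT_X$ has a basis $\xi_1, \dots, \xi_n$. Let $\omega_1, \dots, \omega_n$ be the dual $1$-forms on $X_\reg$. The pull-back $\pi^* \omega_i$ is regular on $\pi^{-1}(X_\reg)$, so it is a section of $\pi_* \Omega_{\wt X}^1(\log \wt D)$ over $X_\reg$. This sheaf is reflexive and $X_\sing$ has codimension at least two. Hence $\pi^* \omega_i$ extends to a logarithmic $1$-form $\sigma_i$ on $\wt X$. The poles of $\sigma_i$ lie over $X_\sing$ and are therefore exceptional. By Theorem~\ref{thm:poles}, $\sigma_i$ is regular.

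Choose a holomorphic map $c\colon \Delta \to \wt X$ with $c(0) \in \pi^{-1}(x)$ whose image is not contained in $\pi^{-1}(X_\sing)$. After shrinking $\Delta$, the arc $\gamma = \pi \circ c$ maps $\Delta \setminus \{0\}$ into $X_\reg$. The holomorphic form $c^* \sigma_i$ extends $\gamma^* \omega_i$ to $\Delta$. By Theorem~\ref{thm:arc}, $X$ is smooth at $x$. \qed

\section{Proof of Theorem~\ref{thm:ext}} \label{sec:ext}

We first recall the extension theorem on which Corollary~\ref{cor:lc} and Theorem~\ref{thm:ext} depend.

\begin{fct}[Logarithmic extension, {\cite[Thms.~1.5 and~16.1]{GKKP11}}] \label{fct:GKKP}
Let $\pi\colon \wt X \to X$ be a log resolution of a log canonical pair $(X, D)$, and put $\wh D = \pi_*^{-1} \rd D + \Exc(\pi)$. Then $\pi_* \Omega_{\wt X}^1(\log \wh D)$ is reflexive. \qed
\end{fct}

The reference assumes that $D$ has rational coefficients. The real case follows, because the log canonical boundaries supported in $\supp D$ form a rational polytope. We can therefore perturb $D$ to a rational one with the same support and the same round-down.

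\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Put $\sF = \pi_* \Omega_{\wt X}^1(\log \wt D)$. Let $U \subset X$ be open, let $W \subset U$ be closed of codimension at least two, and let $\sigma \in \sF(U \setminus W)$. We have to show that $\sigma$ extends to a section of $\sF$ over $U$. As $\wt D \le \wh D$, Fact~\ref{fct:GKKP} extends $\sigma$ to a logarithmic $1$-form on $\pi^{-1}(U)$ with poles in $\wh D$. It remains to check that every component $P$ of its polar divisor lies in $\wt D$.

If $P$ is not exceptional, then it meets $\pi^{-1}(U \setminus W)$, and so $P \subset \wt D$. Suppose that $P$ is exceptional. Over $U \setminus \rd D$ the whole divisor $\wh D$ is exceptional, so $\sigma$ is regular there by Theorem~\ref{thm:poles}. Hence $P \subset \pi^{-1}(\rd D)$, and then $P \subset \wt D$ by the assumption on $\wt D$.
\end{proof}

\end{document}
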